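# Screening of arbitrary potentials and stability of excitation band topology in lattice Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove within Bogoliubov theory that repulsion protects the topological excitation bands of a lattice condensate against on-site potentials of arbitrary shape. In the Haldane-Bose-Hubbard model, to leading order in $J_2/J_1$, the gap and its Chern number survive every potential of amplitude below $3\sqrt3J_2|\sin\Phi|\sqrt{1+2Un/3J_1}$. This threshold is optimal at every $Un>0$, and the period of the potential may exceed any power of $J_1/J_2$. The square-root enhancement extends to general lattices. The derivation reduces the self-consistent Bogoliubov problem to a single-particle problem, with errors controlled up to arbitrarily large $Un$. It also shows that repulsion has the opposite effect on bond distortions, and that a Chern gap survives at strong coupling only if the real part of the hopping is gapless there.

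*Keywords:* Bose-Einstein condensation, Bogoliubov excitation, Chern number, screening

## 1. Introduction

A spectral gap with a nonzero Chern number forces chiral modes to appear at the edge of a two-dimensional system [1, 2]. These modes are valued for their robustness, which is guaranteed as long as perturbations leave the gap open. The Haldane model [3] is the simplest example, and it has been realized with ultracold atoms [4].

Chern numbers can also be assigned to bosonic quasiparticles [5], including the Bogoliubov excitations of Bose-Einstein condensates (BECs) [6–9]. Their robustness is a nonlinear question. A perturbation deforms the condensate, and the quasiparticles feel both the perturbation and the deformation.

Furukawa and Ueda [6] studied this question for a staggered potential $\pm\Delta$ in the Haldane-Bose-Hubbard model, with hoppings $J_1$ and $J_2e^{\pm i\Phi}$, repulsion $U$ and filling $n$. They located the gap closing at the Dirac points and computed the Chern number numerically. They found that the critical $\Delta$ grows with $Un$, and asked whether such a stabilization occurs more widely. A similar shift was later found in a bosonic Kane-Mele model [10].

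In this paper, we answer that question for potentials of arbitrary shape on general lattices. For the Haldane model with $J_2\ll J_1$, we show that the smallest excitation gap over all potentials with $|V_x|\le W$ is

$$
\mathcal G_W=2\left(3\sqrt3J_2|\sin\Phi|-\frac{W}{\sqrt{1+2Un/3J_1}}\right)_{+}+o(J_2),\tag{1}
$$

where $z_+=\max(z,0)$. The Chern number is unchanged while the leading term is positive. The potentials are arbitrary within a large supercell, and Sec. 5 gives the precise conditions. We obtain the corresponding law on other lattices. We also show that the stabilization is specific to on-site perturbations: the critical strength of a Kekulé bond distortion *decreases* with $Un$.

Several earlier ideas enter our analysis. Lugan, Sanchez-Palencia and co-workers [11] mapped the Bogoliubov equations of a time-reversal-symmetric continuum gas perturbatively onto a Schrödinger equation with a screened potential. The potential term of our effective Hamiltonian is the lattice form of theirs (see also Ref. [12]). We add complex hopping, the induced superflow, rigorous error bounds and the equality of Chern numbers. Screening of a harmonic trap has been used to expose topological edge states [13]. Stable quadratic bosonic Hamiltonians are known to be topologically equivalent to number-conserving ones [5, 14], and Peano and Schulz-Baldes [15] proved the bulk-edge correspondence for them with disorder. These last works take the quadratic Hamiltonian as given, whereas we determine when a self-consistent condensate keeps its gap.

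Section 2 defines the models, and Sec. 3 constructs the condensate. Section 4 derives the effective Hamiltonian, which Sec. 5 uses to obtain the thresholds. Section 6 summarizes the results.

## 2. Model and single-particle bands

We first specify a general class of Bose-Hubbard models. We then describe the gaps of interest, with the Haldane model as the main example.

### 2.1. Hamiltonian

On a two-dimensional periodic lattice, consider

$$
H=\sum_{x,y}(S+A)_{xy}b_x^\dagger b_y+\sum_xV_xb_x^\dagger b_x+\frac U2\sum_xb_x^{\dagger2}b_x^2,\qquad U>0.\tag{2}
$$

The matrices $S$ and $A$ are periodic and of finite range. Here $S$ is real and symmetric, and $A_{xy}=ia_{xy}$ with $a$ real and antisymmetric. The number $\alpha=\max|a_{xy}|>0$ measures the breaking of time reversal. The unit of energy is a typical hopping amplitude.

Fix a connected, periodic, finite-range set of bonds that contains all hoppings. Write $(\nabla f)_{xy}=f_y-f_x$ on these bonds, and let $\mathbf 1$ be the constant function. We assume

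$$
S\mathbf 1=A\mathbf 1=0,\qquad\langle f,Sf\rangle\ge c_0\|\nabla f\|^2\quad(c_0>0).\tag{3}
$$

The first condition can always be arranged. In a periodic gauge that minimizes the kinetic energy of $\mathbf 1$, the row sums of the hopping matrix are real and can be moved into $V$. The second condition says that the phase stiffness is positive.

The potential is any real function with $|V_x|\le W$ on a supercell of $L\times L$ unit cells ($L\ge3$), repeated over the plane. We fix the chemical potential $g$, which equals $Un$ when $V=0$. We require $g\ge g_0$ for an arbitrary fixed $g_0>0$, and impose no upper bound on $g$. Define

$$
\xi=\frac Wg,\qquad\zeta=\frac{\alpha}{\sqrt g}+\xi,\qquad\Lambda=\ln L,\qquad\eta=(\zeta^2+\alpha^2\xi)\Lambda.\tag{4}
$$

Our smallness assumption is

$$
\zeta\Lambda^2\le c_1\tag{5}
$$

for a sufficiently small constant $c_1$.

Constants, including those in $O(\cdot)$, may depend on the bond set, a bound on the hoppings, $c_0$, $g_0$ and a fixed compact range of positive reference energies. They never depend on $g$, $L$ or $V$. Unless otherwise stated, $O(\cdot)$ refers to the supremum norm for functions and the $\ell^2$ operator norm for matrices. We write $[f]$ for multiplication by $f$, and $\|T\|_\infty$ for the largest absolute row sum of a matrix $T$.

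### 2.2. Gaps opened by complex hopping

A gap of the real matrix $S$ has zero Chern number. For small $\alpha$, a topological gap must therefore be opened by $A$. We say that a family of models with $\alpha\to0$ has a *flux-induced gap* at $\epsilon>0$ if $S+tA$ is gapped above its $j_0$th band for $0<t\le1$, with edges

$$
e_\pm(t)=\epsilon+O(t\alpha),\qquad e_+(t)-e_-(t)=2tm+o(t\alpha),\qquad m\asymp\alpha,\tag{6}
$$

uniformly in $t$. The total Chern number $\mathcal C_0$ of the bands above this gap does not depend on $t$. For free particles, a potential moves each edge by at most $W$, so the gap is safe for $W<m$ to leading order.

For the Haldane model, set $J_1=1$ and fix $0<\Phi<\pi$; the opposite flux follows by complex conjugation. Let $N$ average over the three nearest neighbors, and let $\sigma=\pm1$ label the sublattices. Up to an additive constant, the hopping is

$$
S=3(1-N)+c(1-N^2),\qquad A=m\Gamma,\qquad c=9J_2\cos\Phi,\quad m=3\sqrt3J_2\sin\Phi.\tag{7}
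$$

In momentum space, $N$ is off-diagonal with eigenvalues $\pm|\gamma(\mathbf k)|$, and $\Gamma=\beta(\mathbf k)\sigma$, where

$$
\gamma(\mathbf k)=\frac13\sum_{j=1}^3e^{i\mathbf k\cdot\boldsymbol\delta_j},\qquad\beta(\mathbf k)=\frac{2}{3\sqrt3}\sum_{j=1}^3\sin(\mathbf k\cdot\mathbf a_j).
$$

The $\boldsymbol\delta_j$ are the nearest-neighbor vectors, and the $\mathbf a_j$ are next-nearest-neighbor vectors with zero sum. Thus $\Gamma N=-N\Gamma$ and $\|\Gamma\|=1$. The function $|\gamma|$ is comparable to the distance from $\mathbf k$ to the Dirac points $\pm\mathbf K$, where $\beta$ takes its extreme values $\pm1$. In particular, $1-\beta^2\le C|\gamma|^2$.

Condition (3) holds for $c>-3/2$. The bands of $S+tA$ are

$$
\epsilon-c|\gamma|^2\pm\sqrt{9|\gamma|^2+t^2m^2\beta^2},\qquad\epsilon=3+c.\tag{8}
$$

For $|c|<3$ and small $tm$, the square root is at least $tm+|c||\gamma|^2$. The edges are then exactly $e_\pm=\epsilon\pm tm$, and $|\mathcal C_0|=1$ [3].

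## 3. Condensate in an arbitrary potential

In this section, we solve the Gross-Pitaevskii (GP) equation and prove that the solution is stable. With complex hopping, a density modulation drives currents, so the phase must be controlled together with the amplitude.

### 3.1. Two linear estimates

Let $R=(S+2g)^{-1}$. Each $\mathbf k$-derivative of the Bloch matrix $gR(\mathbf k)$ is bounded uniformly in $g\ge g_0$. Its real-space kernel is therefore uniformly summable:

$$
\|R\|_\infty\le C/g.\tag{9}
$$

Next, let $q$ be an antisymmetric bond function with the period of the supercell, and put $(\operatorname{div}q)_x=\sum_yq_{xy}$. The equation $S\theta=-\operatorname{div}q$ has a unique periodic solution with zero mean. For $\mathbf k\ne0$, the map $q\mapsto\nabla\theta$ is the Fourier multiplier $\nabla(\mathbf k)S(\mathbf k)^{-1}\nabla(\mathbf k)^\dagger$.

By Eq. (3) and connectedness, $S(\mathbf k)$ is singular only at $\mathbf k=0$. Near that point it has one small eigenvalue, of order $|\mathbf k|^2$, with an analytic eigenvector on which $\nabla(\mathbf k)$ is $O(|\mathbf k|)$. The $p$th derivatives of the multiplier are thus $O(|\mathbf k|^{-p})$.

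We use the standard smooth dyadic decomposition. The nonzero momenta of the supercell are covered by $O(\Lambda)$ shells $|\mathbf k|\sim2^{-l}$. Integration by parts bounds the kernel of each shell by $C4^{-l}(1+2^{-l}|x|)^{-3}$, whose sum over $x$ is $O(1)$. Periodization does not increase this sum, and the $\mathbf k=0$ term is a fixed matrix acting on averages. Hence

$$
\|\nabla\theta\|_\infty\le C\Lambda\|q\|_\infty.\tag{10}
$$

### 3.2. Solution of the GP equation

Write the condensate as $\psi=\sqrt{g/U}\,\rho e^{i\theta}$ with $\rho=1+\chi$. The GP equation is

$$
\left(S+A+[V+g(\rho^2-1)]\right)\rho e^{i\theta}=0.\tag{11}
$$

Put $e^{-i\theta}(S+A)e^{i\theta}=S^\theta+ia^\theta$ and $\theta_{xy}=\theta_y-\theta_x$, so that

$$
S^\theta_{xy}=S_{xy}\cos\theta_{xy}-a_{xy}\sin\theta_{xy},\qquad a^\theta_{xy}=S_{xy}\sin\theta_{xy}+a_{xy}\cos\theta_{xy}.
$$

For $\rho>0$, the real and imaginary parts of Eq. (11) in this gauge are equivalent to

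$$
\begin{aligned}
\chi&=-R\left\{V+V\chi+g(3\chi^2+\chi^3)+(S^\theta-S)\rho\right\},\\
S\theta&=-\operatorname{div}q,\qquad q_{xy}=\rho_x\rho_ya^\theta_{xy}-a_{xy}-S_{xy}\theta_{xy}.
\end{aligned}\tag{12}
$$

Inserting $(\chi,\theta)$ on the right and solving for the left defines a map $(\chi,\theta)\mapsto(\chi',\theta')$ on periodic functions, with $\theta$ of zero mean. For a large constant $M$, consider the ball of radius $M\xi$ in the norm

$$
\max\left\{\|\chi\|_\infty,\ \|\nabla\theta\|_\infty/(M\alpha\Lambda)\right\}.
$$

In this ball, $\|\nabla\theta\|_\infty\le\vartheta:=M^2\alpha\xi\Lambda$, and $\vartheta\le\alpha$ if $c_1$ is small. Therefore $a^\theta=O(\alpha)$ and $S^\theta-S=O(\alpha\vartheta)$. We also have

$$
\frac{\partial S^\theta_{xy}}{\partial\theta_{xy}}=-a^\theta_{xy},\qquad\frac{\partial q_{xy}}{\partial\theta_{xy}}=\rho_x\rho_yS^\theta_{xy}-S_{xy}.
$$

For the difference between two points of the ball, Eqs. (9) and (10) give

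$$
\begin{aligned}
\|\delta\chi'\|_\infty&\le C(M\xi+\alpha\vartheta/g)\|\delta\chi\|_\infty+C(\alpha/g)\|\nabla\delta\theta\|_\infty,\\
\|\nabla\delta\theta'\|_\infty&\le C\Lambda\alpha\|\delta\chi\|_\infty+C\Lambda(M\xi+\alpha\vartheta)\|\nabla\delta\theta\|_\infty,
\end{aligned}
$$

with $C$ independent of $M$. The Lipschitz constant of the map is thus at most $C/M+CM^2\zeta\Lambda^2$. The origin is mapped to $(-RV,0)$, whose norm is at most $C\xi$.

Choosing first $M$ large and then $c_1$ small makes the map a contraction of the ball. Its fixed point solves the GP equation and satisfies

$$
\chi=O(\xi),\qquad\chi=-RV+O(\eta),\qquad\nabla\theta=O(\alpha\xi\Lambda).\tag{13}
$$

All results below refer to this vortex-free condensate. Its mean filling obeys $Un=g(1+O(\xi))$, so $g$ can be replaced by $Un$ in the final formulas.

### 3.3. Stability

We remove the phase $\theta$ from the Bogoliubov amplitudes $(u,v)$ and set $w=(u+v,u-v)^T/\sqrt2$. The Bogoliubov-de Gennes equations become

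$$
\mathcal Mw=E\tau w,\qquad
\mathcal M=\begin{pmatrix}S'+2g[\rho^2]&A'\\A'&S'\end{pmatrix},\qquad
\tau=\begin{pmatrix}0&1\\1&0\end{pmatrix},\tag{14}
$$

where $A'=ia^\theta$ and $S'=S^\theta+[V+g(\rho^2-1)]$. The GP equation says that $S'\rho=A'\rho=0$. Hence $S'=S^\theta-[(S^\theta\rho)/\rho]$, and Eq. (13) gives

$$
S'=S+[SRV]+O(\eta),\qquad A'=A+O(\alpha\xi\Lambda),\qquad\rho^2=1-2RV+O(\eta).\tag{15}
$$

The relations $S'\rho=A'\rho=0$ also imply

$$
\langle\rho f,S'\rho f\rangle=-\sum_{\text{bonds}}\rho_x\rho_yS^\theta_{xy}|f_y-f_x|^2,\qquad(A'\rho f)_x=\sum_yA'_{xy}\rho_y(f_y-f_x).
$$

The first expression differs from $\langle f,Sf\rangle$ by $O(\xi+\alpha\vartheta)\|\nabla f\|^2$, so it is at least $\frac12c_0\|\nabla f\|^2$. The second has $\ell^2$ norm at most $C\alpha\|\nabla f\|$. Since $\alpha^2/g$ is small, any $w=(p,\rho f)^T$ obeys

$$
\langle w,\mathcal Mw\rangle\ge g\|p\|^2-C\alpha\|p\|\|\nabla f\|+\frac{c_0}2\|\nabla f\|^2\ge\frac g2\|p\|^2+\frac{c_0}4\|\nabla f\|^2.\tag{16}
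$$

The condensate is therefore energetically stable. The same estimate holds at each supercell momentum $\mathbf k$, so $\mathcal M(\mathbf k)>0$ for $\mathbf k\ne0$.

The condensate is also the GP ground state on the $L\times L$ torus if, in addition,

$$
\langle f,(S+A)f\rangle\ge c_0\|\nabla f\|^2\quad\text{and}\quad\alpha\xi L\Lambda\ \text{is sufficiently small}.\tag{17}
$$

To see this, note that $j_{xy}=\rho_x\rho_ya^\theta_{xy}-a_{xy}=O(\alpha\xi\Lambda)$ is antisymmetric and divergence-free. With $\bar f$ the mean of $f$, the Poincaré inequality gives

$$
\Big|\sum_{x,y}j_{xy}f_x^*f_y\Big|=\Big|\sum_{x,y}j_{xy}(f_x-\bar f)^*(f_y-f_x)\Big|\le C\alpha\xi\Lambda L\|\nabla f\|^2.
$$

Thus $S'+A'\ge0$ on the torus, with kernel spanned by $\rho$. The grand-canonical GP energy of any state $e^{i\theta}\phi$ exceeds that of $\psi$ by

$$
\langle\phi,(S'+A')\phi\rangle+\frac U2\sum_x\left(|\phi_x|^2-|\psi_x|^2\right)^2.
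$$

Hence $\psi$ is the unique minimizer up to a global phase. The first condition in Eq. (17) holds for the Haldane model at small $J_2$, because $\beta=O(|\mathbf k|^3)$ implies $|\beta|\le C(1-|\gamma|)$.

## 4. Effective Hamiltonian and excitation band topology

We now express the Bogoliubov gaps and Chern numbers through a Hermitian matrix. We then reduce this matrix to a single-particle Hamiltonian.

### 4.1. Band counting and Chern number

Let $E_1(\mathbf k)\le E_2(\mathbf k)\le\cdots$ be the excitation energies. For $E>0$, define

$$
Q_E(\mathbf k)=\mathcal M(\mathbf k)-E\tau.
$$

This matrix is singular exactly when $E$ is an excitation energy. When $\mathcal M(\mathbf k)>0$, the Bogoliubov modes form a $\tau$-orthonormal basis [16]. In that basis, the form $Q_E$ is diagonal, with entries $E_j(\mathbf k)-E$ and $E_j(-\mathbf k)+E$. Its number of negative eigenvalues is therefore the number of bands below $E$.

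For $E$ in a gap, let $\mathcal C(E)$ be the Chern number of the bundle of modes above $E$. This is the sum of the band Chern numbers of Refs. [5, 6], whose Berry curvature comes from a connection on this bundle.

Consider any continuous family $Q(\mathbf k)$ of invertible Hermitian matrices on the Brillouin zone. Take a continuous family of subspaces of maximal dimension on which $Q$ is negative definite. Orthogonal projection maps it isomorphically onto the negative spectral subspaces. All such families thus have the same Chern number $\nu(Q)$. It follows that $\nu$ is invariant under congruences $Q\to B^\dagger QB$ with $B(\mathbf k)$ continuous, periodic and invertible.

To handle the Goldstone mode, replace $\mathcal M$ by $\mathcal M+s$ with small $s>0$. The positive-energy modes span a maximal negative subspace of the constant matrix $-\tau$, so their total Chern number vanishes. This is the sum rule of Ref. [5]. Those below $E$ span a maximal negative subspace of $Q_E+s$, and those above $E$ depend continuously on $s\ge0$. Letting $s\to0$ gives

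$$
\mathcal C(E)=-\nu(Q_E).\tag{18}
$$

### 4.2. Reduction to a single-particle problem

We parametrize the energy by $E=\mathcal E(\epsilon):=\sqrt{\epsilon(\epsilon+2g)}$, with $\epsilon$ in the fixed reference range. Then $E\asymp\sqrt g$.

The block $B_0=S'+2g[\rho^2]$ satisfies $B_0\ge g$. Eliminating it shows that $Q_E$ is congruent to $B_0\oplus F$, where

$$
F=S'-(E-A')B_0^{-1}(E-A').
$$

Put $X=[SRV]$ and $Y=[RV]$, both of which are $O(\xi)$. Equation (15) gives

$$
B_0^{-1}=R-R(X-4gY)R+O(\eta/g).
$$

We also have $S-E^2R=(S-\epsilon)Z$ with $Z=1+\epsilon R\ge1$. Therefore

$$
F=(S-\epsilon)Z+X+E^2R(X-4gY)R+E(AR+RA)+O(\eta).\tag{19}
$$

The omitted terms containing $A'$ are $O(\alpha^2/g+\alpha\xi\Lambda/\sqrt g)$, which is $O(\zeta^2\Lambda)$.

Multiply Eq. (19) by $Z^{-1/2}$ on both sides. Each first-order term then has the form $\varphi_1(S)P\varphi_2(S)$, where $P$ is $X$, $Y$ or $A/\sqrt g$ and hence $O(\zeta)$. The functions $\varphi_i$ and their first derivatives are bounded on $[0,\infty)$ uniformly in $g$. We can thus write

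$$
\varphi_i(S)=\varphi_i(\epsilon)+(S-\epsilon)\tilde\varphi_i(S)
$$

with $\tilde\varphi_i$ continuous and uniformly bounded.

At $S=\epsilon$, we have $R=1/(\epsilon+2g)$ and $Z=2(\epsilon+g)R$. The coefficients of $X$, $Y$ and $A$ are then $1$, $-2g\epsilon/(\epsilon+g)$ and $E/(\epsilon+g)$. Collecting the other terms and taking the Hermitian part, we find

$$
Z^{-1/2}FZ^{-1/2}=H_\epsilon-\epsilon+(S-\epsilon)D+D^\dagger(S-\epsilon)+O(\eta),
$$

where $D=O(\zeta)$ and

$$
\boxed{H_\epsilon=S+tA+[TV],\qquad t=\frac{\mathcal E(\epsilon)}{\epsilon+g},\qquad T=\frac{S-2gr}{S+2g},\qquad r=\frac{\epsilon}{\epsilon+g}.}\tag{20}
$$

A final congruence by $1-D$ cancels the terms containing $D$, at the cost of $O(\zeta^2)$. All these transformations have continuous periodic Bloch matrices. Hence $Q_E$ is congruent to the direct sum of a positive matrix and $H_\epsilon-\epsilon+O(\eta)$.

We apply this at a second reference energy $\epsilon'$ and use $\|H_{\epsilon'}-H_\epsilon\|\le C\zeta|\epsilon'-\epsilon|$. Let $\lambda_j(\mathbf k)$ be the ordered bands of $H_\epsilon$, and set

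$$
\eta'=C(\eta+\zeta|\epsilon'-\epsilon|).
$$

Weyl's inequality and Sec. 4.1 give two conclusions under assumptions (3) and (5).

**(a) Energies.** If $\lambda_j(\mathbf k)<\epsilon'-\eta'$, then $E_j(\mathbf k)<\mathcal E(\epsilon')$. If $\lambda_j(\mathbf k)>\epsilon'+\eta'$, then $E_j(\mathbf k)>\mathcal E(\epsilon')$. The case $\mathbf k=0$ follows by continuity.

**(b) Topology.** If $\epsilon'$ is farther than $\eta'$ from the spectrum of $H_\epsilon$, then $\mathcal E(\epsilon')$ lies in a Bogoliubov gap. Its Chern number is that of the bands of $H_\epsilon$ above $\epsilon'$.

The interaction thus acts differently on the three parts of the single-particle Hamiltonian. It leaves real hopping unchanged, multiplies imaginary hopping by $t\asymp g^{-1/2}$, and suppresses potentials by $\|T\|_\infty=O(1/g)$.

## 5. Stability of topological excitation bands

In this section, we first bound the worst-case gap on a general lattice. We then determine it at every interaction strength for the Haldane model. Finally, we treat bond distortions and strong coupling.

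### 5.1. General lattices

Take a flux-induced gap (6), and consider the limit

$$
\alpha\ln^2L\to0,\qquad W=O(\alpha\sqrt g),\qquad g\ge g_0\ \text{arbitrary}.\tag{21}
$$

Then Eq. (5) holds, $\zeta\asymp t\alpha$, and $\eta=o(\zeta)$. With $j=j_0L^2$, define

$$
\mathcal G[V]=\Big(\min_{\mathbf k}E_{j+1}-\max_{\mathbf k}E_j\Big)_+,\qquad\mathcal G_W=\inf_{|V|\le W}\mathcal G[V].
$$

The corresponding band edges of $H_\epsilon$ lie within $O(\zeta)$ of $\epsilon$, where $\mathcal E'=(1+O(\zeta))/t$. Conclusion (a) therefore gives

$$
\mathcal G[V]=t^{-1}\operatorname{gap}(H_\epsilon)+O(\alpha^2\Lambda).\tag{22}
$$

For $V=0$, the gap is $2m+o(\alpha)$ at every $g$. The effect of a potential is governed by the ratio

$$
\kappa:=t/r=\sqrt{1+2g/\epsilon}.
$$

*Upper bound.* Assume also that the supercell is large, in the sense that

$$
\alpha L/\sqrt g\to\infty.\tag{23}
$$

Choose $V_x=W\cos(2\pi n_1/L)$, where $n_1$ is the first cell coordinate of $x$. Since $T=-r+(1+r)RS$ and $SV=O(W/L)$, we have $TV=-rV+O(\zeta/L)$.

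Multiply a Bloch wave of $S+tA$ at the edge $e_\pm$ by a smooth envelope of radius $\ell$ centered at a site $x_0$. The normalized result $f$ satisfies

$$
\|(H_\epsilon-e_\pm+rV_{x_0})f\|\le C(1/\ell+\zeta\ell/L).
$$

For $\ell=\sqrt{L/\zeta}$, the right side is $o(\zeta)$ by Eq. (23). Varying $x_0$ shows that every point of the two intervals $[e_\pm-rW,e_\pm+rW]$ is within $o(\zeta)$ of the spectrum.

By Weyl's inequality, the gap lies between the outer ends of these intervals, up to $o(\zeta)$. Its width is thus at most $(e_+-e_--2rW)_++o(\zeta)$, and

$$
\mathcal G_W\le2(m-W/\kappa)_++o(\alpha).\tag{24}
$$

*Lower bound.* For any potential, Weyl's inequality and Eq. (22) give

$$
\mathcal G[V]\ge2\left(m-\frac{\|T\|_\infty}{r}\,\frac W\kappa\right)-o(\alpha).\tag{25}
$$

If the bracket is at least a fixed fraction of $m$, the gap of $H_\epsilon$ stays open along the path $sV$, $0\le s\le1$. Conclusion (b) then shows that the Chern number is $\mathcal C_0$.

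Equation (9) gives $\|T\|_\infty/r\le C$. Consequently, **for every flux-induced gap on every lattice satisfying Eq. (3), the critical amplitude is of order $m\sqrt{1+2g/\epsilon}$.**

The constant can be found exactly when $S_{xy}\le0$ for $x\ne y$. In that case, $2gR$ has nonnegative entries and unit row sums. With $d=\max_xS_{xx}$, Jensen's inequality gives $R_{xx}\ge1/(d+2g)$. All entries of $T=1-(1+r)2gR$ are therefore nonpositive if $2g(1+r)\ge d+2g$, that is, if

$$
g(2\epsilon-d)\ge d\epsilon.\tag{26}
$$

Since $T\mathbf 1=-r\mathbf 1$, this gives $\|T\|_\infty=r$. The two bounds then coincide:

$$
\boxed{\mathcal G_W=2\left(m-\frac{W}{\sqrt{1+2g/\epsilon}}\right)_++o(\alpha).}\tag{27}
$$

For example, the Dirac gap of the kagome lattice with staggered flux [17] has $d=4$ and $\epsilon=3$ at unit hopping. Equation (27) holds there for $g\ge6$.

### 5.2. Haldane model at every interaction strength

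The estimate (25) can be wasteful at small $g$, because it counts intervalley scattering as if it reduced the gap. For the Haldane model, we remove this loss by using $\Gamma N=-N\Gamma$.

Suppose that $\epsilon+e$ is in the spectrum of $H_\epsilon$, with $|e|\le tm$. Choose a normalized $f\in\ell^2$ such that $\|(H_\epsilon-\epsilon-e)f\|\le\zeta^2$. Since $S-\epsilon=-(3+cN)N$, we have $\|Nf\|=O(\zeta)$.

Split $f=f_++f_-$ according to whether the momentum is closer to $\mathbf K$ or to $-\mathbf K$. Because $|\gamma|$ controls the distance to these points,

$$
\Gamma f=\sigma(f_+-f_-)+O(\zeta),\qquad f_\pm(\cdot+\mathbf a_j)=e^{\pm i\mathbf K\cdot\mathbf a_j}f_\pm+O(\zeta),\tag{28}
$$

with errors in $\ell^2$.

Now take the real part of $\langle\Gamma f,(H_\epsilon-\epsilon-e)f\rangle$. The term linear in $N$ vanishes by anticommutation, and the $N^2$ term is $O(\zeta^2)$. The flux term is $tm\|\Gamma f\|^2=tm+O(\zeta^2)$. In the potential term, the cross products of $f_+$ and $f_-$ drop out of the real part. Hence

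$$
tm\le|e|+\Big|\sum_x(TV)_x\varrho_x\Big|+O(\zeta^2),\qquad\varrho=\sigma\left(|f_+|^2-|f_-|^2\right).\tag{29}
$$

We have $\|\varrho\|_1\le1$. By Eq. (28), translating $\varrho$ by $\pm\mathbf a_j$ changes it by $O(\zeta)$ in $\ell^1$. The operator $9(1-N^2)$ is the sum of the six corresponding differences, so $\|(1-N^2)\varrho\|_1=O(\zeta)$.

For $c=0$, multiplication by $S+2g=3(1-N)+2g$ verifies the identity

$$
T=-r\left(\frac{1-r}{2}+\frac{1+r}{2}N\right)+\frac32r(1+r)R(1-N^2).\tag{30}
$$

The first bracket is a convex combination of $1$ and $N$, so its norm on $\ell^1$ is at most one. Restoring $c=O(\alpha)$ changes $T$ by $O(\alpha/g)=O(\alpha r)$ in this norm, by Eq. (9) and the resolvent identity. Therefore $\|T\varrho\|_1\le r(1+O(\alpha))$.

As $T$ is symmetric, the sum in Eq. (29) is at most $W\|T\varrho\|_1$ in modulus. We conclude that

$$
|e|\ge tm-rW-O(\alpha\zeta).
$$

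The same bound holds along the path $sV$. When its right side is positive, no band crosses $\epsilon$ as the potential is switched on. Equation (22) now yields, for every potential and every $g\ge g_0$ in the regime (21),

$$
\boxed{\mathcal G[V]\ge2\left(3\sqrt3J_2\sin\Phi-\frac{W}{\sqrt{1+2g/3}}\right)-CJ_2^2\ln L.}\tag{31}
$$

For sufficiently large $C$, conclusion (b) shows that the Chern number is $\mathcal C_0=\pm1$ whenever the right side is positive. Together with Eq. (24), this proves Eq. (1) under conditions (21) and (23).

These conditions are compatible with the ground-state condition (17). At fixed $g$, for instance, $L\asymp J_2^{-3/2}$ satisfies all three.

As a check, take the staggered potential $V=\Delta\sigma$ at fixed $g$. Equation (30) gives $TV=r^2\Delta\sigma$ to leading order, so $H_\epsilon$ is again a Haldane model. Its transition lies at $r^2|\Delta|=tm$, or

$$
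|\Delta|=m\,(1+g/3)\sqrt{1+2g/3}.
$$

This is the boundary of Ref. [6]. Conclusion (b) supplies an analytic derivation of the Chern numbers on its two sides.

### 5.3. Bond distortions and strong coupling

Take the Haldane model with $\Phi=\pi/2$, small $J_2$ and $V=0$. Cover the sites by disjoint hexagons in the Kekulé pattern [18], and reduce the hopping between hexagons to $1-\delta$, with $0<\delta\le1/2$. Let $\Pi$ exchange the two ends of each weakened bond, so that $\|\Pi\|=1$. With $\epsilon=3-\delta$,

$$
H_\epsilon-\epsilon=-3N+\delta\Pi+tm\Gamma.
$$

By Eq. (8), $-3N+tm\Gamma$ has no spectrum in $(-tm,tm)$. The Chern number is therefore $\mathcal C_0$ if $\delta<tm-C\eta$.

On the other hand, $3N-\delta\Pi$ is the sum of $(1-\delta)\Pi$ and the adjacency matrix of isolated hexagons, whose eigenvalues are $\pm1$ and $\pm2$. This real matrix has no spectrum in $(-\delta,\delta)$. The Chern number therefore vanishes if $\delta>tm+C\eta$.

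The critical distortion is thus $tm(1+O(J_2))$, which decreases with $g$. With $s=Un/J_1$, the three thresholds of the Haldane model are, to leading order in $J_2$:

| Perturbation | Threshold divided by $m$ | Effect of repulsion |
|---|---|---|
| Staggered potential [6] | $\sqrt{1+2s/3}\,(1+s/3)$ | stabilizes |
| Worst on-site potential | $\sqrt{1+2s/3}$ | stabilizes |
| Kekulé distortion | $\sqrt{1+2s/3}\,/\,(1+s/3)$ | destabilizes |

At strong coupling, this contrast is general and does not require weak flux. Fix any $S$ and $A$ obeying Eq. (3) and any periodic $V$, and let $g\to\infty$. Then Eq. (5) holds, $\eta=O(1/g)$, and

$$
H_\epsilon=S+\sqrt{2\epsilon/g}\,A+O(1/g).
$$

Conclusion (b) gives the following for all sufficiently large $g$.

- If $\epsilon>0$ lies in a gap of $S$, the Bogoliubov gap at $\mathcal E(\epsilon)$ is trivial, whatever the topology of the free bands.
- If $S+tA$ has a gap of width $\asymp t$ within $O(t)$ of $\epsilon>0$ as $t\to0$, the Bogoliubov spectrum has a gap with the same Chern number, however strong the fixed potential is.

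By Eq. (8), the second case includes the Haldane model for all $J_2>0$ with $\sin\Phi\ne0$ and $-1/6<(J_2/J_1)\cos\Phi<1/3$.

We end this section with two comments on scope. First, the thresholds concern a spectral gap common to the whole system. A particular potential may be harmless well above Eq. (1), as the staggered one is, and a mobility gap may outlast the spectral gap. Second, the results are statements about Bogoliubov theory, in which large $Un$ is to be reached through large filling. Outside condition (17), we have shown that the condensate is stable, but not that it is the global ground state.

## 6. Summary and outlook

We have reduced the Bogoliubov problem of a lattice condensate in an arbitrary potential to the single-particle Hamiltonian (20), with controlled errors in the energies and equal Chern numbers. For gaps opened by weak flux, repulsion leaves the clean gap unchanged to leading order, while the tolerance to on-site potentials grows as $\sqrt{Un}$. In the Haldane-Bose-Hubbard model, the optimal enhancement factor is $\sqrt{1+2Un/3J_1}$ at every interaction strength. The same interaction reduces the tolerance to a Kekulé distortion. At strong coupling, it makes every gap of the real hopping matrix trivial.

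The logarithmic restriction on the supercell comes only from the superflow estimate (10). Whether a mobility gap survives without it, in an infinite random potential, remains open. Another natural step is to extend the construction to a condensate with a sharp wall, where the effective Hamiltonian could describe the edge matter waves of Ref. [6] in the presence of disorder.
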